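# Betti numbers for fat point ideals in the plane: all degrees

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* 14C20, 13D02, 14J26, 14J60.
*Key words and phrases.* Graded Betti numbers, fat points, Cremona transformations, Hirzebruch surfaces.

**Abstract.** Assuming the SHGH Conjecture, Gimigliano, Harbourne and Idà bounded the number of generators of an ideal of general fat points of $\mathbf P^2$ in each degree above $\alpha+1$, where $\alpha$ is the initial degree. We give an exact rule in every degree, including $\alpha+1$, for any number of points and any multiplicities. A numerical reduction leads to one of three cases. The first needs no hypothesis, the second follows from the SHGH Conjecture, and the third from its analogue for the Hirzebruch surface $\mathbf F_4$. We also prove that the Gimigliano–Harbourne–Idà bound is an equality. This holds even for special points, provided the Hilbert function has its expected value in one degree.

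## 1 Introduction

Fix distinct points $P_1,\dots,P_n\in\mathbf P^2$ and integers $m_i\ge0$, and let $I(Z)\subset R=K[\mathbf P^2]$ be the ideal of $Z=m_1P_1+\cdots+m_nP_n$. The field $K$ is algebraically closed, of any characteristic. Write $h_Z(t)=\dim I(Z)_t$, and let $\alpha(Z)$ be the least $t$ with $h_Z(t)>0$.

The number $g_{t+1}$ of minimal generators of $I(Z)$ of degree $t+1$ is the dimension of the cokernel of the multiplication map $\mu_t:I(Z)_t\otimes R_1\to I(Z)_{t+1}$. Thus
$$g_{t+1}=h_Z(t+1)-3h_Z(t)+\dim\ker\mu_t. \tag{1}$$
The number of minimal syzygies of degree $i$ is $g_i-\Delta^3h_Z(i)$. So $h_Z$ and the numbers $\dim\ker\mu_t$ give all the graded Betti numbers.

We enlarge $K$ to be uncountable, and call points *generic* if they avoid a suitable countable union of proper closed sets of configurations. For fixed multiplicities, generic points and general points have the same Betti numbers. For generic points we write $h(t;m_1,\dots,m_n)$ for $h_Z(t)$ and $\kappa(t;m_1,\dots,m_n)$ for $\dim\ker\mu_t$.

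### 1.1 The SHGH Conjecture

Let $X$ be the blow up of $\mathbf P^2$ at the $P_i$. An *exceptional curve* is a smooth rational curve of self-intersection $-1$. The conjecture of Segre, Harbourne, Gimigliano and Hirschowitz determines $h$ by a finite numerical procedure [GHI1, Appendix]. We use it in the following form.

**Conjecture 1.1.1 (SHGH).** *If the $P_i$ are generic, every integral curve of negative self-intersection on $X$ is exceptional, and $h^1(X,F)=0$ for every nef and effective $F$.*

Let $S$ be the blow up of $\mathbf F_4$ at $n$ generic points, and let $\Theta\subset S$ be the section with $\Theta^2=-4$.

**Conjecture 1.1.2 (SHGH for $\mathbf F_4$).** *Every integral curve of negative self-intersection on $S$ other than $\Theta$ is exceptional, and $h^1(S,G)=0$ for every nef and effective $G$.*

This is the case $e=4$ of a conjecture of Laface [L] on $\mathbf F_e$, in the equivalent form given by Jacob and Sebastian [JS]. Nothing is assumed for $e>4$.

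Conjecture 1.1.2 is also a statement about plane curves. For $n\ge5$, contracting the fibers through five of the points, and the section disjoint from $\Theta$ through those five, turns $\Theta$ into a line. So it is the SHGH Conjecture with five of the points placed on a line.

### 1.2 The Betti Numbers

Adding points of multiplicity $0$, assume $n\ge6$. Apply the following procedure to $(t;m_1,\dots,m_n)$.

1. Replace each negative $m_i$ by $0$, and reorder so that $m_1\ge\cdots\ge m_n$.
2. Put $k=m_1+\cdots+m_6-(2t-1)$. If $t\le0$ or $k\le0$, stop. Otherwise return to step 1 with
$$(t-2k;\ m_1-k,\dots,m_6-k,\ m_7,\dots,m_n). \tag{2}$$

The procedure stops because $t$ decreases. We call its output the *reduction* of $(t;m_1,\dots,m_n)$.

**Theorem 1.2.1.** *Let $Z=m_1P_1+\cdots+m_nP_n$ be supported at general points, let $t$ be any integer, and let $(t';m_1',\dots,m_n')$ be the reduction of $(t;m_1,\dots,m_n)$.*

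**(a)** *If $t'\le0$, then $\mu_t$ is injective.*

**(b)** *If $0<t'\le2m_1'$ and Conjecture 1.1.1 holds, then*
$$\dim\ker\mu_t=h(t';m_1'+1,m_2',\dots,m_n')+h(t'-1;m_1'-1,m_2',\dots,m_n').$$

**(c)** *If $t'>2m_1'$ and Conjecture 1.1.2 holds, then*
$$\dim\ker\mu_t=\max\Big(0,\ t'(t'+2)-\sum_i m_i'(m_i'+1)\Big).$$

By (1), two conjectures about line bundles therefore determine every graded Betti number of every general fat point scheme in the plane. We have not been able to derive (c) from Conjecture 1.1.1 alone. It rests on an unconditional inequality, Proposition 3.5, which bounds $\dim\ker\mu_t$ by the dimension of one linear system on $\mathbf F_4$.

**Corollary 1.2.2.** *Conjecture 1.1.2 implies the uniform and quasi-uniform resolution conjectures of [H] and [HHF]: for general points with $m_1=\cdots=m_9\ge m_{10}\ge\cdots\ge m_n$, every $\mu_t$ has maximal rank.*

For $t>\alpha(Z)$ we need neither $\mathbf F_4$ nor general points. Let $L$ be the pullback to $X$ of a line, let $E_i$ be the curve over $P_i$, and put $F_t=tL-\sum m_iE_i$. On an exceptional curve $C$, the pullback of $\Omega_{\mathbf P^2}(1)$ is $\mathcal O(-a)\oplus\mathcal O(-b)$, with $0\le a\le b$ and $a+b=C\cdot L$. The pair $(a,b)$ is the *splitting type* of $C$. We set $\binom k2=0$ for $k<2$.

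**Theorem 1.2.3.** *Let the $P_i$ be any distinct points and let $t>\alpha(Z)$. Let the $C_j$ be the exceptional curves with $c_j=-F_{t-1}\cdot C_j>0$. Let $(a_j,b_j)$ be the splitting type of $C_j$, and put*
$$d_j=C_j\cdot L,\qquad e_j=\min(c_j,d_j),\qquad u_j=\min(c_j-e_j,d_j).$$
*If $h_Z(t-1)=\binom{t+1}2-\sum_i\binom{m_i+1}2+\sum_j\binom{c_j}2$, then*
$$\dim\operatorname{cok}\mu_t=\sum_j\left(d_ju_j-\binom{u_j}2+\binom{e_j-a_j}2+\binom{e_j-b_j}2\right).$$

For generic points, the hypothesis on $h_Z(t-1)$ follows from Conjecture 1.1.1. In the notation of [GHI1] we then have $e_j=c_j-c_j'$ and $u_j=c_j'-c_j''$. So the bound of [GHI1, Theorem 1.2.1] is an equality, as asserted by [GHI1, Conjecture 1.2.2].

### 1.3 The Structure of the Paper

Section 2 collects facts on rational surfaces and the cotangent bundle. Section 3 shows that the reduction preserves $\kappa$, treats cases (b) and (c), and then proves Theorem 1.2.3. An appendix gives examples.

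### 1.4 What was Previously Known

The Betti numbers were found for $n\le8$ general points in [FHH], and for multiplicities at most $3$ and large length in [BI]. The closest work to ours is [GHI1], which builds on Fitchett [F]. It proves the inequality $\le$ of Theorem 1.2.3 for general points under SHGH, and equality under restrictions on the $C_j$, such as $b_j-a_j\le2$. It leaves out the map $\mu_\alpha$. The sequel [GHI2] gives conjectures on when that map fails to have maximal rank.

Conjecture 1.1.1 is known for $n\le9$ [N]. Over $\mathbf C$, Laface's conjecture on $\mathbf F_4$ is known for $n\le9$ [JS] and for equal multiplicities at most $8$ [D]. Nagata's conjecture, a consequence of SHGH, was recently proved in [O]. To our knowledge Conjectures 1.1.1 and 1.1.2 remain open.

Several ideas below come from earlier work. The right side of (b) is Harbourne's upper bound for the kernel ([H]; see [GHI1, Lemma A1.2.6]), and we show that it is attained. Proposition 3.5 is an explicit form of the degeneration of $\mathbf P^2$ to $\mathbf P(1,1,4)$. The behavior of exceptional bundles in such degenerations is due to Hacking [Ha]. Lemma 3.6 is modeled on Noether's inequality. Proposition 3.9 combines the usual Riemann–Roch proof of Bogomolov instability on rational surfaces with a rigidity argument in the style of Mukai and of [KO]. That splitting types should come from divisors with a linear syzygy was conjectured in [GHI3].

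## 2 Background

### 2.1 Preliminaries

On a smooth rational surface with canonical class $K$, Riemann–Roch reads $\chi(F)=1+(F^2-K\cdot F)/2$. Duality gives $h^2(F)=0$ when $F$ is effective, and on $X$ also when $F\cdot L\ge-2$.

Let $F$ be effective. If two distinct exceptional curves $C,C'$ meet, then $\chi(C+C')\ge2$, so they are not both fixed in $|F|$. Hence the exceptional curves $C_j$ with $c_j=-F\cdot C_j>0$ are pairwise disjoint. Write
$$F=H+N,\qquad N=\sum c_jC_j. \tag{3}$$
Then $N$ is fixed in $|F|$, and
$$H\cdot C_j=0,\qquad h^0(H)=h^0(F),\qquad \chi(H)=\chi(F)+\sum\binom{c_j}2.$$
Moreover $H\cdot C\ge0$ for every exceptional $C$. Otherwise $C$ would be fixed, hence disjoint from $N$, and would be one of the $C_j$.

Under Conjecture 1.1.1 it follows that $H$ is nef and $h^1(H)=0$. In that case an effective $F$ with $F\cdot C\ge-1$ for all exceptional $C$ has $h^1(F)=0$.

For $n\ge3$, the Weyl group $W$ acts on $\operatorname{Cl}(X)$. It is generated by the permutations of the $E_i$ and the reflection in $L-E_1-E_2-E_3$, which corresponds to a quadratic transformation. We use two results of Nagata for generic points ([N]; see [GHI1, A1.1]):

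- The classes of exceptional curves form the orbit $WE_n$.
- For $w\in W$, the classes $wL,wE_1,\dots,wE_n$ are the standard basis for another presentation of $X$ as a blow up of $\mathbf P^2$ at generic points.

### 2.2 The Cotangent Bundle

Let $U$ be the pullback of $\Omega_{\mathbf P^2}(1)$ to $X$, so that $U^\vee=U(L)$. The Euler sequence and its dual are
$$0\to U\to\mathcal O^3\to\mathcal O(L)\to0,\qquad 0\to\mathcal O(-L)\to\mathcal O^3\to U(L)\to0. \tag{4}$$
Let $\mu_F:H^0(F)\otimes H^0(L)\to H^0(F+L)$ be multiplication, so $\mu_t=\mu_{F_t}$. By (4), $\ker\mu_F=H^0(U(F))$. If $h^1(F)=0$, then also $\operatorname{cok}\mu_F=H^1(U(F))$.

The Koszul syzygy of two linear forms defining $P_1$ gives a nowhere vanishing section of $U(L-E_1)$. This yields an exact sequence
$$0\to\mathcal O(E_1-L)\to U\to\mathcal O(-E_1)\to0. \tag{5}$$
It does not split, because $U|_{E_1}$ is trivial.

Put $D=2E_1-L$. Then $D^2=-3$, $K_X\cdot D=1$, and $\mathcal O(-D)$ has no cohomology. Since $\mathcal O(E_1-L)$ has none either, restriction to $E_1$ gives $h^1(D)=1$. Thus the class $\eta$ of (5) spans $H^1(D)$.

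## 3 Main Results

Through the proof of Corollary 1.2.2, the points are generic and $n\ge6$. For arbitrary integers $m_i$, define $\kappa(t;m_1,\dots,m_n)=h^0(U(F))$ with $F=tL-\sum m_iE_i$.

**Proposition 3.1.** *The reduction procedure preserves $\kappa$.*

**Proof.** Reordering generic points changes nothing. If $m_i<0$, then $U(F)|_{E_i}=\mathcal O(m_i)^2$ has no sections, so we may increase $m_i$ by $1$.

Let $r=2L-E_1-\cdots-E_6$. This class is a $W$-translate of $L-E_1-E_2-E_3$, so the reflection in $r$ belongs to $W$. It gives a second presentation of $X$ as a blow up at generic points, with
$$L'=L+2r,\qquad E_i'=E_i+r\ \ (i\le6),\qquad E_i'=E_i\ \ (i>6).$$
This is the classical quintic Cremona transformation. Let $U'$ be the pullback of $\Omega(1)$ from the second plane.

Twisting its sequence (5) by $r$ shows that $U'(r)$ is a nonsplit extension of $\mathcal O(-E_1)$ by $\mathcal O(E_1-L)$. Since $h^1(D)=1$, we get $U'(r)\cong U$. Hence $U(F)\cong U'(F+r)$.

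Finally, $F\cdot r=1-k$. So $(F+r)\cdot L'=t-2k$, while $(F+r)\cdot E_i'$ is $m_i-k$ for $i\le6$ and $m_i$ for $i>6$. This is (2). ∎

We next show that the connecting map of (5) vanishes when $t\le2m_1$.

**Lemma 3.2.** *If $E$ is an exceptional curve with $D\cdot E\ge1$, then $h^1(D+E)=0$.*

**Proof.** By semicontinuity it suffices to prove this for the same class on the blow up $X_0$ of $n$ generic points of a smooth cubic. Let $C\in|-K_{X_0}|$ be the proper transform of the cubic. The restriction $\operatorname{Cl}(X_0)\to\operatorname{Pic}(C)$ is injective, so no three of the points are collinear.

A quadratic transformation at three of the points therefore presents $X_0$ again as a blow up of distinct points of a smooth cubic, and the same reasoning applies to the new points. By induction every class of $WE_n$, in particular $E$, is the class of an exceptional curve on $X_0$.

The sequence
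$$0\to\mathcal O(-D-E)\to\mathcal O(-D)\to\mathcal O_E(-D)\to0$$
gives $h^1(-D-E)=0$. By duality, $h^1(D+E-C)=0$. The class $D+E$ is nonzero and $(D+E)\cdot C=0$. So $\mathcal O_C(D+E)$ is nontrivial of degree $0$, and has no cohomology. Hence $h^1(D+E)=0$. ∎

**Lemma 3.3.** *Assume Conjecture 1.1.1. If $H$ is nef and effective and $H\cdot D\ge2$, then $h^1(H+D)=0$.*

**Proof.** Put $Q=H+D$. Then $\chi(Q)=\chi(H)+H\cdot D-2\ge h^0(H)>0$ and $Q\cdot L\ge-1$, so $Q$ is effective. Also $Q^2=H^2+2H\cdot D-3>0$, and hence $Q\cdot L>0$.

By Section 2.1 it suffices to show that $Q\cdot E\ge-1$ for each exceptional $E$. This is clear if $D\cdot E\ge-1$. Suppose $D\cdot E=-c\le-2$. The class $cE-D$ has square $c^2-3>0$ and meets $L$ positively. The Hodge index theorem gives
$$0<Q\cdot(cE-D)=c\,Q\cdot E+3-H\cdot D\le c\,Q\cdot E+1.$$
Hence $Q\cdot E\ge0$. ∎

**Proposition 3.4.** *Assume Conjecture 1.1.1. If $F=tL-\sum m_iE_i$ with $t\le2m_1$, then*
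$$h^0(U(F))=h^0(F-E_1)+h^0(F-L+E_1).$$

**Proof.** By (5), we must show that multiplication by $\eta$ is zero as a map $H^0(F-E_1)\to H^1(F-E_1+D)$. We may assume that $F-E_1$ is effective. Write $F-E_1=H+N$ as in (3).

Suppose a component $C$ of $N$ has $D\cdot C\ge1$. Every section of $F-E_1$ is divisible by the equation $\sigma_C$ of $C$. By Lemma 3.2, $\sigma_C\eta\in H^1(D+C)=0$, and we are done.

Otherwise $N\cdot D\le0$, so
$$H\cdot D\ge(F-E_1)\cdot D=2m_1-t+2\ge2.$$
Every section of $F-E_1$ is divisible by some $\sigma\in H^0(H)$. By Lemma 3.3, $\sigma\eta\in H^1(H+D)=0$. ∎

We now pass to $S$. Let $\Phi$ be the class of a fiber, put $\Lambda=\Theta+4\Phi$, and again write $E_i$ for the curves over the points. Then
$$\Lambda^2=4,\qquad\Lambda\cdot\Phi=1,\qquad\Lambda\cdot\Theta=0,\qquad -K_S=2\Lambda-2\Phi-\sum E_i.$$
Given $t\ge1$ and $m_i\ge0$, write $2t-1=4q+\rho$, where $\rho=1$ for odd $t$ and $\rho=3$ for even $t$. Put
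$$G=q\Lambda+\rho\Phi-\sum m_iE_i.$$

The complement in $\mathbf F_4$ of $\Theta$ and one fiber is an affine plane. In suitable coordinates $x,u$ on it, $H^0(q\Lambda+\rho\Phi)$ is
$$\Pi=\langle x^iu^j:\ i+4j\le2t-1\rangle,$$
and restriction to $\Theta$ takes the coefficient of $u^q$. Since $\dim\Pi=(q+1)(2t-2q)$, we have
$$t(t+2)-\sum m_i(m_i+1)=\begin{cases}2\chi(G)&t\text{ even},\\ 2\chi(G)-1&t\text{ odd}.\end{cases} \tag{6}$$

The next result assumes no conjecture.

**Proposition 3.5.** *We have $\kappa(t;m_1,\dots,m_n)\le2h^0(S,G)$. The inequality is strict if $t$ is odd and $h^0(G-\Theta)<h^0(G)$.*

**Proof.** Take affine coordinates $x,y$ on $\mathbf P^2$ and put $u=y-x^2$. Consider the triples $(f_0,f_1,f_2)$ of polynomials of degree at most $t$ in $x,y$ with $f_0+xf_1+yf_2=0$. To such a triple attach the pair $(\varphi,\psi)=(f_1+xf_2,\ f_2)$, so that
$$f_0=-x\varphi-u\psi,\qquad f_1=\varphi-x\psi,\qquad f_2=\psi. \tag{7}$$
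Let $Y\subset K[x,u]^{\oplus2}$ be the space of these pairs. For a fat point scheme in the affine plane with ideal $I$, (7) identifies $\ker\mu_t$ with $Y\cap I^{\oplus2}$.

Write a nonzero element of $Y$ as $u^j(\varphi',\psi')$ with $j$ maximal. Its *initial term* is $u^j(\bar\varphi',\bar\psi')$, where a bar means setting $u=0$. By (7), $f_i=u^jf_i'$, where $f_i'$ has degree at most $t-2j$ in $x,y$. So $\bar f_i'=f_i'(x,x^2)$ has degree at most $2t-4j$. The equations
$$\bar f_0'=-x\bar\varphi',\qquad \bar f_1'=\bar\varphi'-x\bar\psi'$$
show that $\bar\varphi'$ and $\bar\psi'$ have degree at most $2t-4j-1$. Thus the span $Y_0$ of the initial terms lies in $\Pi^{\oplus2}$.

Suppose $t$ is odd and $j=q$. Then $t-2j=1$, so $(f_0',f_1',f_2')$ is a linear combination of $(-x,1,0)$, $(-y,0,1)$ and $(0,-y,x)$. These give $(\bar\varphi',\bar\psi')=(1,0)$, $(x,1)$ and $(0,x)$. For odd $t$, the space $Y_0$ therefore lies in the kernel of
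$$\lambda(\varphi,\psi)=(\text{coefficient of }xu^q\text{ in }\varphi)-(\text{coefficient of }u^q\text{ in }\psi).$$

For $\epsilon\ne0$, let $Y_\epsilon$ be obtained from $Y$ by substituting $\epsilon u$ for $u$. A basis of $Y$ adapted to the $u$-adic filtration shows that $Y_\epsilon$ tends to $Y_0$ in the Grassmannian as $\epsilon\to0$.

Let $I$ be the ideal of generic points $(x_i,u_i)$ with multiplicities $m_i$. Then $Y_\epsilon\cap I^{\oplus2}$ is isomorphic to $\ker\mu_t$ for the points $(x_i,\epsilon u_i)$ with the same multiplicities. Applying semicontinuity twice, for general $\epsilon$ we get
$$\kappa\le\dim(Y_\epsilon\cap I^{\oplus2})\le\dim(Y_0\cap I^{\oplus2})\le2\dim(\Pi\cap I)=2h^0(G).$$

Finally, suppose $t$ is odd and some $\sigma\in\Pi\cap I$ does not vanish on $\Theta$. Then $u^q$ or $xu^q$ occurs in $\sigma$. So $\lambda$ is nonzero on $(0,\sigma)$ or on $(\sigma,0)$, and the last inequality is strict. ∎

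It remains to compute $h^0(G)$ in case (c), that is, when
$$m_1\ge\cdots\ge m_n\ge0,\qquad m_1+\cdots+m_6\le2t-1,\qquad2m_1<t. \tag{8}$$

**Lemma 3.6.** *Let $d$ and $e_1\ge\cdots\ge e_n\ge0$ be real numbers with $2e_1\le d$, $e_1+\cdots+e_6\le2d$ and $\sum e_i\le3d$. Then $\sum e_i^2\le d^2$.*

**Proof.** We have
$$\sum_i e_i^2\le\sum_{i\le6}e_i(e_i-e_6)+e_6\sum_ie_i\le\frac d2(2d-6e_6)+3de_6=d^2.\qquad∎$$

**Lemma 3.7.** *Assume Conjecture 1.1.2 and (8). If $G$ is effective, then*
$$M=G+\frac\rho4\Theta=\frac{2t-1}4\Lambda-\sum m_iE_i$$
*is nef.*

**Proof.** We have $M\cdot\Theta=0$. By (8), $M$ meets each $E_i$ and each $\Phi-E_i$ nonnegatively. The same holds for each class $r_J=\Lambda-\sum_{i\in J}E_i$ with $|J|=6$.

Suppose $M$ is not nef. Among the integral curves $\Gamma$ with $M\cdot\Gamma<0$, choose one with $\Gamma\cdot\Lambda$ minimal. Since $M$ is an effective $\mathbf Q$-divisor, $\Gamma^2<0$. So $\Gamma$ is exceptional, and it differs from all the curves $E_i$ and $\Phi-E_i$. Put
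$$s=\Gamma\cdot\Theta\ge0,\qquad e_i=\Gamma\cdot E_i,\qquad d=\tfrac12\Gamma\cdot\Lambda=2\Gamma\cdot\Phi+\tfrac s2.$$
Then $0\le e_i\le\Gamma\cdot\Phi\le d/2$. The equations $\Gamma^2=K_S\cdot\Gamma=-1$ become
$$\sum e_i^2=d^2+1-\frac{s^2}4,\qquad\sum e_i=3d-1+\frac s2.$$

If $s\ge2$, then $\Gamma+\frac s4\Theta$ meets both of its components nonnegatively, so it is nef. Then $M\cdot\Gamma=M\cdot(\Gamma+\frac s4\Theta)\ge0$, a contradiction.

So $s\le1$. By Lemma 3.6 there is an $r=r_J$ with $\Gamma\cdot r<0$. Put $\Gamma'=\Gamma+(\Gamma\cdot r)r$. Since $r^2=-2$ and $K_S\cdot r=0$, we have $\chi(\Gamma')=\chi(\Gamma)=1$.

The class $\Phi+r$ is the sum of two exceptional curves meeting once: the section in $|\Lambda|$ through five points of $J$, and the fiber through the sixth. Hence it is nef, and $\Gamma'\cdot\Phi=\Gamma\cdot(\Phi+r)\ge0$. Thus $(K_S-\Gamma')\cdot\Phi<0$, so $h^2(\Gamma')=0$ and $\Gamma'$ is effective.

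Now $M\cdot\Gamma'\le M\cdot\Gamma<0$ and $\Gamma'\cdot\Lambda<\Gamma\cdot\Lambda$. Since $\Lambda$ is nef, some component of $\Gamma'$ contradicts the choice of $\Gamma$. ∎

**Proposition 3.8.** *Assume Conjecture 1.1.2 and (8), and let $G$ be effective. Then $h^0(G)=\chi(G)$. If $t$ is odd, then $\Theta$ is not a fixed component of $|G|$.*

**Proof.** For pairwise disjoint exceptional curves $C_j$ with $s_j=C_j\cdot\Theta$, we have $\chi(\Theta+\sum C_j)=\sum s_j-2$. Therefore
$$\text{if }\Theta+\textstyle\sum C_j\text{ is fixed in }|G|,\text{ then }\sum s_j\le3. \tag{9}$$

Write $G=H+N$ with $N=\sum c_jC_j$, as in (3). Lemma 3.7 gives $0\le M\cdot C_j=-c_j+\rho s_j/4$. So $1\le c_j\le\rho s_j/4$, and in particular $s_j\ge2$.

We claim that $H\cdot\Theta=\rho-\sum c_js_j$ is nonnegative. If not, then $N\ne0$ and $\Theta+N$ is fixed in $|G|$. By (9), $N=c_1C_1$ with $s_1\in\{2,3\}$. The conditions $1\le c_1\le\rho s_1/4$ and $c_1s_1>\rho$ force $\rho=s_1=3$ and $c_1=2$. But then $\chi(\Theta+2C_1)=3$, so $\Theta+N$ moves. This proves the claim.

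Thus $H$ is nef. From $\sum c_js_j\le\rho$ we see that $N$ is reduced, and that $N=0$ if $\rho=1$. Hence $h^0(G)=h^0(H)=\chi(H)=\chi(G)$.

Now let $t$ be odd, so that $G$ is nef and $G\cdot\Theta=1$. Suppose $\Theta$ is fixed. Let $N'=k\Theta+\sum k_j\Gamma_j$, with $k\ge1$, be the part of the fixed divisor made of curves of negative self-intersection. The $\Gamma_j$ are exceptional, and $\Gamma_j\cdot\Theta\le3$ by (9).

The class $H'=G-N'$ is nef and effective, with $h^0(H')=h^0(G)$. So $\chi(H')=\chi(G)$, which by Riemann–Roch means
$$(G+H')\cdot N'=K_S\cdot N'=2k-\sum k_j.$$
The left side is at least $k+k\,H'\cdot\Theta$. Hence $k\,H'\cdot\Theta+\sum k_j\le k$. This gives
$$1=G\cdot\Theta\le H'\cdot\Theta+3\sum k_j-4k\le3k-4k<0,$$
a contradiction. ∎

*Proof of Theorem 1.2.1.* By Proposition 3.1 we may assume that $(t;m_1,\dots,m_n)$ equals its reduction. If $t\le0$, then $h_Z(t)\le1$, which gives (a). Part (b) is Proposition 3.4.

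For (c), put $v=t(t+2)-\sum m_i(m_i+1)$. We have $h^0(U(tL))=t(t+2)$, and vanishing on $Z$ imposes at most $2\deg Z$ conditions. So $\kappa\ge\max(0,v)$. If $G$ is not effective, Proposition 3.5 gives $\kappa=0$. If $G$ is effective, Propositions 3.5 and 3.8 together with (6) give $\kappa\le v$. ∎

*Proof of Corollary 1.2.2.* If $t\le3m_1$, the first nine points already force $h_Z(t)\le1$, so $\mu_t$ is injective. If $t>3m_1$, then (8) holds and Theorem 1.2.1(c) applies. Either $\kappa=0$, or (1) gives
$$\dim\operatorname{cok}\mu_t=h^1(F_{t+1})-3h^1(F_t).$$
Restriction to a line shows that $h^1(F_{t+1})\le h^1(F_t)$, so in the second case $\mu_t$ is surjective. ∎

From now on the $P_i$ are arbitrary distinct points.

**Proposition 3.9.** *Let $E\subset X$ be an exceptional curve of splitting type $(a,b)$ with $a<b$. Then $U|_{eE}$ is a direct sum of two line bundles for every $e\ge1$.*

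**Proof.** Put $V=U(L)$, so that $c_1(V)=L$, $c_2(V)=1$ and $V|_E=\mathcal O(a)\oplus\mathcal O(b)$. Since $H^0(\Omega_{\mathbf P^2}(j))=0$ for $j\le1$, every invertible subsheaf $\mathcal O(A)\subset V$ has $A\cdot L\le0$.

Put $d=a+b>0$ and $T=L+dE$. This class is nef and $K_X\cdot T<0$. The only integral curves orthogonal to $T$ are $E$ and those $E_i$ which are disjoint from $E$.

Let $V'$ be the kernel of $V\to\mathcal O_E(a)$. It is locally free with $c_1=L-E$ and $c_2=1-b$. Hence
$$\chi(\mathcal End\,V')=4+c_1^2-4c_2=2(b-a)\ge2.$$
So $V'$ has a nonscalar endomorphism or, by duality, a nonzero map to $V'(K_X)$. In the first case, subtract an eigenvalue. In the second, the determinant lies in $H^0(2K_X)=0$. Either way we get a map $\phi:V'\to V'(\epsilon K_X)$ of rank one, with $\epsilon\in\{0,1\}$.

The sheaves $\ker\phi$ and $(\operatorname{im}\phi)(-\epsilon K_X)$ are rank one subsheaves of $V$. Their first Chern classes add up to $L-E-\epsilon K_X$, so one of them has $T$-degree at least $L\cdot T/2$. Saturating it in $V$ gives
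$$0\to\mathcal O(A)\to V\to\mathcal I_\xi(L-A)\to0, \tag{10}$$
with $\xi$ finite. The class $B=2A-L$ satisfies
$$B\cdot T\ge0,\qquad B\cdot L<0,\qquad B^2=4\operatorname{length}\xi-3.$$

Intersecting with $L$ or $T$ shows that $B$, $K_X+B$ and $K_X-B$ are not effective. If $-B$ were effective, it would be orthogonal to $T$. We would then have $-B=kE+\sum k_iE_i$, with these $E_i$ disjoint from $E$ and each $k_i=B\cdot E_i$ even. This gives $B^2\equiv-k^2\pmod4$, whereas $B^2\equiv1\pmod 4$. So $-B$ is not effective either. Therefore
$$-h^1(B)-h^1(-B)=\chi(B)+\chi(-B)=2+B^2=4\operatorname{length}\xi-1.$$
It follows that $\xi$ is empty and $h^1(B)+h^1(-B)=1$. The sequence (10) does not split, because $(L-A)\cdot L>0$. Hence $h^1(B)=1$ and $\chi(-B)=0$.

Suppose $B\cdot E=-c<0$. The class $cE-B$ has $\chi=\binom{c+1}2>0$ and positive $L$-degree, so it is effective. Its $T$-degree is at most $0$, so it is supported on $E$ and the $E_i$ disjoint from $E$. It is orthogonal to $E$, so $E$ does not occur in it. Then its $L$-degree is $0$, a contradiction.

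Thus $B\cdot E\ge0$. The sheaf $\mathcal O_{eE}(B)$ has a filtration with quotients $\mathcal O_E(B\cdot E+i)$, $0\le i<e$. So its $H^1$ vanishes, and (10) splits on $eE$. ∎

*Proof of Theorem 1.2.3.* The reduction to the curves $C_j$ follows [F] and [GHI1]. Write $F_{t-1}=H+\sum c_jC_j$ as in (3). The hypothesis says that $h^1(H)=0$. Restriction to a line gives $h^1(H+kL)=0$ for $k\ge0$. Adding the curves one at a time, we get
$$h^1\Big(H+kL+\sum i_jC_j\Big)=0\qquad\text{for }0\le i_j\le kd_j,$$
and the $i$-th copy of $C_j$ raises $h^0$ by $kd_j-i+1$.

Put $F'=H+L+\sum e_jC_j$. The divisor $\sum(c_j-e_j)C_j$ is fixed in $|F_t|$, so $\mu_t$ and $\mu_{F'}$ have the same rank. Likewise $h^0(F_{t+1})=h^0(F'+L+\sum u_jC_j)$. Since $u_j>0$ only when $e_j=d_j$, we obtain
$$\dim\operatorname{cok}\mu_t=\dim\operatorname{cok}\mu_{F'}+\sum_j\left(d_ju_j-\binom{u_j}2\right). \tag{11}$$

The second sequence in (4), twisted by $H$, gives $h^1(U(H+L))=h^2(U(H+L))=0$. As $h^1(F')=0$, it follows that
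$$\operatorname{cok}\mu_{F'}=H^1(U(F'))=\bigoplus_jH^1\big(U(F')|_{e_jC_j}\big).$$

Fix $j$ and drop it from the notation. Then $U(F')|_C=\mathcal O(a-e)\oplus\mathcal O(b-e)$.

A line bundle on $eC$ of degree $-k$ on $C$, with $k\le e$, has a filtration with quotients $\mathcal O_C(i-k)$, $0\le i<e$. The pieces with $i\ge k$ form a subsheaf with no $H^1$, and the other pieces have no sections. So the dimensions of $H^1$ add, and their total is $\binom k2$.

If $a<b$, we apply this to the two summands given by Proposition 3.9. If $a=b$, the same argument applies directly to $U(F')|_{eC}$, whose quotients are $\mathcal O_C(a-e+i)^2$. In both cases
$$h^1\big(U(F')|_{eC}\big)=\binom{e-a}2+\binom{e-b}2.$$
Together with (11), this proves the theorem. ∎

## Appendix

### A1 Examples

Exponents denote repeated multiplicities.

**Example A1.1.** Take the multiplicities $(50^2,38^2,26^2,22,18,14^2)$ of [GHI1, Examples A1.2.4 and A1.2.7]. Here $\alpha=102$, and $h_Z(t)=4,92,197$ for $t=102,103,104$.

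For $t=102$, the reduction passes through the degrees $52$, $22$ and $-4$. So $\mu_\alpha$ is injective by (a), and $g_{103}=80$.

For $t=103$, it passes through the degrees $57$ and $35$ and ends at $(17;7^2,5^2,4^2,3^2,2,0)$. Case (c) gives $\kappa=323-242=81$, so $g_{104}=197-276+81=2$. Both values agree with those found in [GHI1] by other means.

**Example A1.2.** Take the multiplicities $(77^7,44,11^3)$ of [GHI1, Example A1.2.3], with $t=210$. Here $h_Z(210)=157$ and $h_Z(211)=369$. The reduction is $(64;47,14^7,11^3)$, so case (b) gives
$$\kappa=h(64;48,14^7,11^3)+h(63;46,14^7,11^3)=39+66=105.$$
Thus $g_{211}=3$.

For comparison, $F_{209}=11E$, where $E$ is the exceptional curve $(19;7^7,4,1^3)$. Its splitting type is computed to be $(8,11)$ in [GHI1, A2.2]. With this type, Theorem 1.2.3 also gives $g_{211}=\binom32=3$.
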